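\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}

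\title[Gaussian Gabor frames on uniquely ergodic Delone sets]{Gaussian Gabor frames on uniquely ergodic Delone sets, and the number of windows in a full Gabor frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every uniquely ergodic Delone set in $\R^{2d}$ whose density exceeds an explicit constant $c_d<4^d$ carries a Gabor frame with a single window, and that almost every Gaussian is such a window. No arithmetic condition, bound on the complexity, or bound on the size of the holes is imposed. For Gaussians the constant is optimal up to a factor of $2$, and exponential growth in $d$ is unavoidable even for windows in $L^2(\R^d)$. We also prove that an aperiodic uniquely ergodic Delone set has density greater than one if and only if it carries a full Gabor frame, in the sense of Liu, Ma, and Zheng, with $\lceil 6d\log(d+1)\rceil$ Gaussian windows. This number is optimal up to a factor of order $\log d$. The proofs combine von Neumann dimension, subharmonicity on the Siegel half-space, and multiplication in Fock spaces.
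\end{abstract}

\maketitle

\section{Introduction}

A basic problem of time-frequency analysis is to decide which subsets of phase space carry a Gabor frame. For $z=(x,\omega)\in\R^{2d}$ and $g\in L^2(\R^d)$, write
\[
\pi(z)g(y)=e^{2\pi i\omega\cdot y}g(y-x),\qquad y\in\R^d.
\]
The \textit{Gabor system} with window $g$ over a discrete set $\Lambda\subset\R^{2d}$ is $G(g,\Lambda)=\{\pi(\lambda)g:\lambda\in\Lambda\}$. It is a \textit{frame} if there are $0<A\le B<\infty$ with
\[
A\|f\|_2^2\le\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g\rangle|^2\le B\|f\|_2^2\qquad\text{for all }f\in L^2(\R^d).
\]
For $g$ in Feichtinger's algebra $M^1(\R^d)$, this forces the lower Beurling density
\[
D^-(\Lambda)=\liminf_{R\to\infty}\inf_{z}\frac{\#(\Lambda\cap B(z,R))}{|B(z,R)|}
\]
to be greater than one \cite[Corollary 1.2]{GOR}. When $d=1$, the theorem of Lyubarskii \cite{Lyu}, Seip \cite{Seip}, and Seip--Wallst\'en \cite{SW} gives the converse for separated sets, with a Gaussian window. Belov and Mironov \cite{BM} recently showed that no other window in $M^1(\R)$ has this property.

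For $d\ge2$ the existence problem is understood for lattices. Bekka \cite{Bek} solved it for windows in $L^2(\R^d)$. For well-localized windows, existence was proved by Jakobsen and Luef \cite{JL} and by Enstad, Thiel, and Vilalta \cite{ETV}, an obstruction was found by de Dios Pont, Liehr, and Taylor \cite{DLT}, and the classification was completed by Caragea and Pfander \cite{CP}. Less is known about Gaussians. A fixed Gaussian fails on some lattices of arbitrarily large density \cite{GL}. Luef and Wang \cite{LW} gave a sufficient density condition valid for almost every lattice, and Romero, Ulanovskii, and Zlotnikov \cite{RUZ} treated certain semi-regular sets in $\R^4$.

Without a group or product structure, the classical sufficient condition asks that all holes of $\Lambda$ be small (see \cite[Corollary 5.3]{GOR}). No lower bound on the density implies this. Existence theorems for quasicrystals have therefore used several windows. Kreisel \cite{Kre} constructed multi-window frames on them. Liu, Ma, and Zheng \cite{LMZ} considered \textit{full Gabor systems}
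\[
G_F(\Lambda,\vec g)=\bigcup_{i=1}^kG(g_i,\Lambda_i),\qquad \Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_k .
\]
They proved that a repetitive aperiodic Delone set of finite local complexity (FLC) carries a full Gabor frame with Schwartz windows exactly when $D^-(\Lambda)>1$. Their proof uses strict comparison in a twisted groupoid $C^*$-algebra, and it controls neither the windows nor their number $k$. This leaves two questions. Does some density guarantee a frame with one window? How many windows are needed just above the critical density?

We answer both questions for \textit{uniquely ergodic} Delone sets, that is, for those whose hull has only one translation-invariant probability measure. Such a set has a uniform density $D(\Lambda)=D^-(\Lambda)$.

\begin{eg}
An FLC Delone set is uniquely ergodic if and only if it has uniform patch frequencies \cite{LMS}. The class thus contains all periodic sets, all linearly repetitive sets \cite{LP}, all regular model sets, and the puncture sets of primitive FLC substitution tilings, such as the Penrose, Ammann--Beenker, and chair tilings \cite{BG}. It is closed under products and invertible linear maps. It also contains sets of positive entropy and sets of infinite local complexity.
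\end{eg}

Let $\HH_d$ be the Siegel half-space of complex symmetric $d\times d$ matrices with positive definite imaginary part. The \textit{Gaussians} are the functions $g_Z(y)=e^{\pi i\,y\cdot Zy}$ with $Z\in\HH_d$. Put
\[
c_d=\inf_{\alpha>1}\ \alpha^d\Big(\Big(\frac{\alpha}{\alpha-1}\Big)^d-1\Big).
\]
Then $c_1=1$ and $c_2<11.1$, and the choice $\alpha=2$ gives $c_d\le 4^d-2^d$.

\begin{mainthm}[Theorem \ref{thm:single}]\label{thm:A}
Let $\Lambda\subset\R^{2d}$ be a uniquely ergodic Delone set with $D(\Lambda)>c_d$. Then $G(g_Z,\Lambda)$ is a frame for $L^2(\R^d)$ for all $Z\in\HH_d$ outside a closed set of Lebesgue measure zero.
\end{mainthm}

Equivalently, almost every symplectic image of $\Lambda$ is a sampling set for the Fock space on $\C^d$. The theorem also holds if the hull has countably many ergodic measures. For $d=1$ the threshold is that of Lyubarskii and Seip--Wallst\'en. Our second result reaches the critical density in every dimension.

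\begin{mainthm}[Theorem \ref{thm:full}]\label{thm:B}
Let $\Lambda\subset\R^{2d}$ be an aperiodic uniquely ergodic Delone set, and let $k=\lceil 6d\log(d+1)\rceil$. Then $D(\Lambda)>1$ if and only if there are $Z\in\HH_d$, points $w_1,\dots,w_k\in\R^{2d}$, and a partition $\Lambda=\bigsqcup_{i=1}^k\Lambda_i$ such that $\bigcup_{i=1}^kG(\pi(w_i)g_Z,\Lambda_i)$ is a frame for $L^2(\R^d)$. In that case such a partition exists for almost every $(Z,w_1,\dots,w_k)$.
\end{mainthm}

Neither theorem can be improved by much, even within the class of sets studied in \cite{LMZ}.

\begin{mainthm}[Theorem \ref{thm:lower}]\label{thm:C}
Let $d\ge2$ and $\eps>0$. For each of the following properties, there is an FLC, repetitive, aperiodic, uniquely ergodic Delone set $\Lambda\subset\R^{2d}$ that has it.
\begin{enumerate}[label=(\roman*)]
\item $D(\Lambda)>\frac12(4^d-2^d)-\eps$, and no even $g\in M^1(\R^d)$ generates a frame over $\Lambda$. In particular no Gaussian does.
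\item $D(\Lambda)>\frac12(2^d-1)-\eps$, and $G(g,\Lambda)$ is incomplete for every $g\in L^2(\R^d)$.
\item $D(\Lambda)>2-\eps$, and every full Gabor frame over $\Lambda$ with windows in $M^1(\R^d)$ has more than $d/2$ windows.
\end{enumerate}
\end{mainthm}

Thus the density that guarantees a single window on a uniquely ergodic set is finite, and it grows exponentially with $d$. Part (ii) shows that the theorem of \cite{LMZ} is false with $k=1$ in every dimension $d\ge2$.

The proofs rest on one number, the \textit{defect} of a Gabor system over a stationary random set. It is the von Neumann dimension of the orthogonal complement of the system, normalized to lie in $[0,1]$. We estimate it in two ways. First, in a holomorphic family of windows the defect equals its infimum almost everywhere. A second moment computation for very eccentric Gaussians then shows that, at density $D$, almost every Gaussian has defect at most $1/(1+D)$. Second, if a Gaussian system is not a frame, then an entire function of critical growth vanishes on a member of the hull. Its multiples fill a space of definite dimension, so that the defect becomes nearly as large as $(1-t^{-2})^d$, or larger, once the set is dilated by $t>1$. The two estimates are incompatible when $D>c_d$. For Theorem \ref{thm:B} we apply them to all measurably defined subsets of $\Lambda$ at once. This verifies the hypothesis of a measurable version of Rado's theorem on independent transversals, and a rounding argument produces the partition.

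Several ingredients have classical sources. The trace is that of noncommutative integration (see \cite{LPV}), which Enstad and Raum \cite{ER} used to prove necessary density conditions. Subharmonicity of the logarithm of the Fuglede--Kadison determinant is due to Brown \cite{Bro}. The second moment computation is in the spirit of the mean value formulas of Siegel and Veech \cite{Vee}. The behaviour of the defect under dilation is an aperiodic analogue of the cohomological rank functions of Jiang and Pareschi \cite{JP}. Our proof of the measurable form of Rado's theorem \cite{Rad} follows the generic matrix method of Lov\'asz \cite{Lov}.

We do not treat Riesz sequences. Nor do we cover those repetitive FLC sets that have uncountably many ergodic measures. Some hypothesis on the hull is needed in Theorem \ref{thm:A}, as Remark \ref{rmk:hyp} shows. The exact constants in Theorems \ref{thm:A} and \ref{thm:B} remain open for $d\geq 2$.

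\subsection*{Outline of the paper:} Section \ref{sec:prelim} fixes notation and introduces the trace and the defect. Section \ref{sec:generic} bounds the defect of a generic Gaussian from above. Section \ref{sec:gap} gives the lower bound and proves Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:full}, and Theorem \ref{thm:C} in Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $|B|$ for Lebesgue measure and $B_R$ for the ball $B(0,R)$. Logarithms are natural.

\subsection{Delone sets and their dynamics}

A set $\Lambda\subset\R^{2d}$ is \textit{separated} if the distances between its points are bounded below. It is a \textit{Delone set} if moreover all balls of some fixed radius meet it. Closed sets $T_n$ converge \textit{weakly} to $T$ if for all $R,\eps>0$ one eventually has $T\cap B_R\subset T_n+B_\eps$ and $T_n\cap B_R\subset T+B_\eps$. The \textit{hull} $\Omega=\Omega(\Lambda)$ is the weak closure of the set of translates of $\Lambda$. It is a compact metrizable $\R^{2d}$-space, and for FLC sets it agrees with the hull used in \cite{LMZ}. The hull $\Omega(\vec\Lambda)$ of a tuple $\vec\Lambda=(\Lambda_1,\dots,\Lambda_k)$ is defined in the same way, by translating all entries simultaneously. We call $\Lambda$ \textit{aperiodic} if $T+z\ne T$ for all $T\in\Omega$ and $z\neq0$.

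Let $\Lambda$ be a Delone set, $\mu$ an ergodic invariant probability measure on $\Omega$, and $\Omega_0=\{T\in\Omega:0\in T\}$. The \textit{transverse measure} $\mu_0$ on $\Omega_0$ is determined by Campbell's formula
\begin{equation}\label{eq:campbell}
\int_\Omega\sum_{\lambda\in T}f(\lambda,T-\lambda)\,d\mu(T)=\int_{\R^{2d}}\int_{\Omega_0}f(z,T)\,d\mu_0(T)\,dz
\end{equation}
for Borel $f\ge0$. We do not normalize it. Its mass $\mu_0(\Omega_0)$ is the mean density, which is at least $D^-(\Lambda)$. For bounded Borel $f$ on $\Omega_0$, the pointwise ergodic theorem gives
\begin{equation}\label{eq:ergodic}
\frac1{|B_R|}\sum_{\lambda\in T\cap B_R}f(T-\lambda)\longrightarrow\int_{\Omega_0}f\,d\mu_0
\end{equation}
for $\mu$-almost every $T$. (Apply it to $T\mapsto\sum_{\lambda\in T}\kappa(\lambda)f(T-\lambda)$, where $\kappa\in C_c(\R^{2d})$ has integral one.) The set of such $T$ is invariant, so by \eqref{eq:campbell} it is also $\mu_0$-conull. If $\Lambda$ is uniquely ergodic and $f$ is continuous, then \eqref{eq:ergodic} holds uniformly in $T\in\Omega$, and also with cubes in place of balls. For Borel $A\subset\Omega_0$ we put
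\[
T_A=\{\lambda\in T:T-\lambda\in A\}.
\]

\subsection{Time-frequency analysis}

We refer to \cite{Gro} for the modulation spaces $M^1(\R^d)\supset\CS(\R^d)$ and $M^\infty(\R^d)=M^1(\R^d)^*$, and for the following facts. One has $\pi(z)\pi(z')=\sigma(z,z')\pi(z+z')$ with $|\sigma|=1$, and $\pi$ is irreducible. With $\phi(y)=2^{d/4}e^{-\pi|y|^2}$,
\begin{equation}\label{eq:moyal}
\int_{\R^{2d}}|\langle f,\pi(z)\phi\rangle|^2\,dz=\|f\|_2^2 .
\end{equation}
If $T$ is separated, then
\begin{equation}\label{eq:bessel}
\Big\|\sum_{\lambda\in T}a_\lambda\pi(\lambda)g\Big\|_2\le C\|g\|_{M^1}\|a\|_{\ell^2},
\end{equation}
where $C$ depends only on $d$ and the separation. We use the following criterion of Gr\"ochenig, Ortega-Cerd\`a, and Romero.

\begin{thm}[{\cite[Theorem 5.1]{GOR}}]\label{thm:GOR}
Let $g\in M^1(\R^d)$ and let $\Sigma\subset\R^{2d}$ be a finite union of separated sets. Then $G(g,\Sigma)$ fails to be a frame if and only if there are a weak limit $\Gamma$ of translates of $\Sigma$ and a nonzero $f\in M^\infty(\R^d)$ such that $\langle f,\pi(\gamma)g\rangle=0$ for all $\gamma\in\Gamma$.
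\end{thm}

By an \textit{ergodic random set} we mean a random locally finite subset of $\R^{2d}$ whose law is translation invariant and ergodic.

\begin{defn}
Let $\Gamma$ be an ergodic random set, let $g\in L^2(\R^d)$, and let $Q_\Gamma$ be the orthogonal projection onto $G(g,\Gamma)^\perp$. Since $Q_{\Gamma+z}=\pi(z)Q_\Gamma\pi(z)^*$, the operator $\E Q_\Gamma$ commutes with $\pi$ and is therefore a scalar. This scalar is the \textit{defect} $\delta(g,\Gamma)\in[0,1]$.
\end{defn}

\subsection{Gaussians and Fock spaces}\label{sec:fock}

For each $M\in\Sp(2d,\R)$ there is a unitary $\widehat M$ such that $\widehat M\pi(z)\widehat M^*$ is a unimodular multiple of $\pi(Mz)$. The function $\widehat M^*\phi$ is a multiple of some $g_Z$, and every $Z\in\HH_d$ arises in this way \cite[Chapter 4]{Fol}. Hence, up to scalars, $G(g_Z,\Gamma)$ is unitarily equivalent to $G(\phi,M\Gamma)$. The unit vector $g=\widehat M^*\phi$ satisfies
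\begin{equation}\label{eq:amb}
|\langle g,\pi(z)g\rangle|^2=e^{-\pi|Mz|^2}.
\end{equation}
Moreover, $\pi(x,\omega)g_Z$ is a nonzero multiple of
\[
g_{Z,b}(y)=e^{\pi i\,y\cdot Zy+2\pi i\,b\cdot y},\qquad b=\omega-Zx .
\]
For fixed $Z$, the map $(x,\omega)\mapsto b$ is a real linear bijection onto $\C^d$. The map $(Z,b)\mapsto g_{Z,b}$ is holomorphic with values in $\CS(\R^d)$, and hence in $M^1(\R^d)$.

For $\alpha>0$, the Fock space $\CF_\alpha$ consists of the entire functions on $\C^d$ with
\[
\|F\|_\alpha^2=\alpha^d\int_{\C^d}|F(z)|^2e^{-\pi\alpha|z|^2}\,dz<\infty .
\]
Its normalized reproducing kernels $k^\alpha_a(z)=e^{\pi\alpha z\cdot\bar a-\pi\alpha|a|^2/2}$ satisfy
\begin{equation}\label{eq:resolution}
\alpha^d\int_{\C^d}|\langle F,k_a^\alpha\rangle|^2\,da=\|F\|_\alpha^2 .
\end{equation}
The operators $U^\alpha_aF=k_a^\alpha\,F(\cdot-a)$ are defined on all entire functions and are unitary on $\CF_\alpha$. They send $k_z^\alpha$ to a unimodular multiple of $k^\alpha_{z+a}$, and
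\begin{equation}\label{eq:product}
U_a^{\alpha+\beta}(FG)=(U_a^\alpha F)(U_a^\beta G).
\end{equation}
Let $I_\alpha(\Gamma)$ be the space of functions in $\CF_\alpha$ that vanish on $\Gamma$, and let $Q^\alpha_\Gamma$ be the projection onto it.

We identify $(x,\omega)\in\R^{2d}$ with $x-i\omega\in\C^d$. The Bargmann transform is a unitary $L^2(\R^d)\to\CF_1$ that takes $\pi(z)\phi$ to a unimodular multiple of $k^1_z$. It takes $M^\infty(\R^d)$ injectively to entire functions that are $O(e^{\pi|z|^2/2})$. Since $F\mapsto F(t\,\cdot)$ is a unitary $\CF_1\to\CF_{t^2}$, we have
\begin{equation}\label{eq:dilate}
\delta(\phi,t\Gamma)=\E\langle Q_\Gamma^{\alpha}k_0^\alpha,k_0^\alpha\rangle,\qquad \alpha=t^2.
\end{equation}

\subsection{Covariant operators and their trace}\label{sec:trace}

Fix a Delone set $\Lambda$ and an ergodic measure $\mu$ on $\Omega$. For $T\in\Omega$, let $\CH_T=L^2(\R^d)\oplus\ell^2(T)$, and let $(e_\lambda)$ be the standard basis of $\ell^2(T)$. Let $W_z:\CH_T\to\CH_{T+z}$ be the unitary that acts as $\pi(z)$ on $L^2(\R^d)$ and sends $e_\lambda$ to $\sigma(z,\lambda)e_{\lambda+z}$. Denote by $\CM$ the set of uniformly bounded Borel fields $X=(X_T)$ of operators on $\CH_T$ such that $X_{T+z}=W_zX_TW_z^*$ for all $T$ and $z$. It is a $C^*$-algebra for the supremum norm, and it is closed under bounded Borel functional calculus and polar decomposition. Put
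\[
\tau(X)=\int_\Omega\langle X_T\phi,\phi\rangle\,d\mu(T)+\int_{\Omega_0}\langle X_Te_0,e_0\rangle\,d\mu_0(T).
\]

\begin{lem}\label{lem:trace}
The functional $\tau$ is a finite trace on $\CM$. If $\tau(X^*X)=0$, then $X_T=0$ for $\mu$-almost every $T$.
\end{lem}

\begin{proof}
For Borel $B\subset\R^{2d}$, let $E_B$ be the direct sum of $\int_B\langle\cdot,\pi(z)\phi\rangle\pi(z)\phi\,dz$ and the projection onto $\ell^2(T\cap B)$. By \eqref{eq:moyal}, $E_{\R^{2d}}=1$. The quantity
\[
m(B,B')=\int_\Omega\|E_{B'}^{1/2}X_TE_B^{1/2}\|_{\mathrm{HS}}^2\,d\mu(T)
\]
is countably additive in each variable and invariant under simultaneous translation. Let $B=[0,1)^{2d}$. By covariance and \eqref{eq:campbell},
\[
\tau(X^*X)=m(B,\R^{2d})=\sum_{j\in\Z^{2d}}m(B,B+j)=\sum_{j\in\Z^{2d}}m(B-j,B)=\tau(XX^*).
\]
If this number is zero, then $m(\R^{2d},\R^{2d})=0$, which gives the second claim.
\end{proof}

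Let $\rk X$ be the trace of the projection onto the closed range of $X$. Polar decomposition gives $\rk X=\rk X^*$ and $\tau(f(X^*X))=\tau(f(XX^*))$ whenever $f(0)=0$. As usual, $\rk(XY)\le\min(\rk X,\rk Y)$, and $\tau(P\vee P')\le\tau(P)+\tau(P')$ for projections. With
\[
f_s(x)=\frac{sx}{1+sx},
\]
we have $\rk X=\sup_{s>0}\tau(f_s(XX^*))$. Thus $\rk$ is lower semicontinuous in norm.

A \textit{window field} is a map $h=\sum_{i=1}^kc_ig_i:\Omega_0\to\CS(\R^d)$, where $g_i\in\CS(\R^d)$ and the $c_i$ are bounded Borel functions. By \eqref{eq:bessel}, its synthesis operator
\[
D_{h,T}:\ell^2(T)\to L^2(\R^d),\qquad e_\lambda\mapsto\pi(\lambda)h(T-\lambda),
\]
defines an element $D_h$ of $\CM$. If the $c_i$ are continuous, then $D_{h,T}D_{h,T}^*$ depends strongly continuously on $T$, because on a Schwartz function the defining series converges uniformly in $T$. For the same reason, the frame operator of $\bigcup_iG(g_i,T_i)$ is strongly continuous on the hull of a tuple of separated sets.

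We write $1_A\in\CM$ for the projection onto $\ell^2(T_A)$, so that $\tau(1_A)=\mu_0(A)$. For $\vec g=(g_1,\dots,g_k)\in\CS(\R^d)^k$, put
\[
\rho(A,\vec g)=\rk\sum_{i=1}^kD_{g_i}1_AD_{g_i}^* .
\]
This is the trace of the projection onto the closed span of $\bigcup_iG(g_i,T_A)$. Hence
\begin{equation}\label{eq:lip}
|\rho(A,\vec g)-\rho(A',\vec g)|\le k\,\mu_0(A\triangle A').
\end{equation}
If each $g_i$ is a nonzero multiple of $\pi(w_i)g$, and $T$ has law $\mu$, then
\begin{equation}\label{eq:rankdefect}
1-\rho(A,\vec g)=\delta\big(g,\,T_A+\{w_1,\dots,w_k\}\big).
\end{equation}

\section{The defect of generic Gaussian Gabor systems}\label{sec:generic}

In this section $\Lambda$ is a Delone set, $\mu$ is an ergodic measure on $\Omega$, and $T$ has law $\mu$. The first lemma transfers information from one parameter, however degenerate, to almost all parameters.

\begin{lem}\label{lem:generic}
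Let $O\subset\C^m$ be open and connected, and let $X_1,\dots,X_k:O\to\CM$ be holomorphic. Put $r(\zeta)=\rk\sum_jX_j(\zeta)X_j(\zeta)^*$. Then $r=\sup_Or$ almost everywhere on $O$.
\end{lem}

\begin{proof}
Suppose first that $m=1$ and that $O$ contains the closed unit disc. Let $X$ be the row $(X_1,\dots,X_k)$, let $X'$ be its derivative, and put $S=XX^*$ and $Y=(1+S)^{-1}$. By the trace property, $\partial_\zeta\,\tau(\log(1+S))=\tau(YX'X^*)$, and
\[
\partial_{\bar\zeta}\partial_\zeta\,\tau(\log(1+S))=\tau(YX'X'^*)-\tau(YXX'^*YX'X^*)=\tau\big(YX'(1-X^*YX)X'^*\big).
\]
This is nonnegative, since $X^*YX\le1$. So $\tau(\log(1+S))$ is subharmonic.

Let $q$ be a polynomial such that $p=\operatorname{Re}q$ is positive on the closed disc. Applying the above to $e^{nq/2}X$, we see that $\frac1n\tau(\log(1+e^{np}S))$ is subharmonic. As $n\to\infty$, these functions converge boundedly to $pr$ on the closed disc. Therefore
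\[
r(0)\int_0^{2\pi}p(e^{i\theta})\,d\theta=2\pi\,p(0)r(0)\le\int_0^{2\pi}p(e^{i\theta})r(e^{i\theta})\,d\theta .
\]
Every positive trigonometric polynomial is the boundary value of such a $p$. Hence $r\ge r(0)$ almost everywhere on the unit circle.

In general, apply this to all complex discs in $O$ centred at a point $\zeta_0$. By Fubini's theorem, $r\ge r(\zeta_0)$ almost everywhere on each ball in $O$ centred at $\zeta_0$. For $c<\sup r$, the set of points near which $r\ge c$ almost everywhere is therefore nonempty, open, and closed in $O$. So it is all of $O$.
\end{proof}

A very eccentric Gaussian, in a random orientation, is sensitive only to the pair correlation of $T_A$ at large distances. By ergodicity this depends on nothing but the density.

\begin{lem}\label{lem:squeeze}
Let $A\subset\Omega_0$ be Borel and $a=\mu_0(A)$. Then $\inf_{Z\in\HH_d}\delta(g_Z,T_A)\le1/(1+a)$.
\end{lem}

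\begin{proof}
We may assume $a>0$. Let $M\in\Sp(2d,\R)$, $g=\widehat M^*\phi$, and $S=D_g1_AD_g^*$. Passing to the Gram operator $1_AD_g^*D_g1_A$ and using \eqref{eq:amb}, we find
\[
\tau(S)=a,\qquad\tau(S^2)=a+J(M),\qquad J(M)=\int_A\sum_{\lambda\in T_A\setminus\{0\}}e^{-\pi|M\lambda|^2}\,d\mu_0(T).
\]
The Cauchy--Schwarz inequality gives $\rk S\ge a^2/(a+J(M))$. It is thus enough to show that $\inf_MJ(M)\le a^2$.

Let $M_n(x,\omega)=(nx,\omega/n)$. The group $U(d)\subset\Sp(2d,\R)$ acts transitively on spheres, so
\[
\psi_n(|z|)=\int_{U(d)}e^{-\pi|M_nuz|^2}\,du
\]
defines a smooth decreasing function $\psi_n\le1$ on $[0,\infty)$. It satisfies $\int\psi_n(|z|)\,dz=1$, and $\psi_n(R)\to0$ for each $R>0$. Hence $d\nu_n(R)=-|B_R|\psi_n'(R)\,dR$ is a probability measure, and
\[
\nu_n([0,R])\le\int_{B_R}\psi_n(|z|)\,dz\longrightarrow0\qquad\text{for each }R.
\]
Put
\[
N(R)=\frac1{|B_R|}\int_A\#\big((T_A\cap B_R)\setminus\{0\}\big)\,d\mu_0(T).
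\]
This function is bounded because $\Lambda$ is separated, and $N(R)\to a^2$ as $R\to\infty$ by \eqref{eq:ergodic}. Consequently
\[
\int_{U(d)}J(M_nu)\,du=\int_0^\infty N(R)\,d\nu_n(R)\longrightarrow a^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
Let $A\subset\Omega_0$ be Borel and $k\ge1$. For almost every $(Z,w_1,\dots,w_k)\in\HH_d\times(\R^{2d})^k$,
\[
\delta\big(g_Z,\,T_A+\{w_1,\dots,w_k\}\big)\le(1+\mu_0(A))^{-k}.
\]
In particular, $\delta(g_Z,T_A)\le(1+\mu_0(A))^{-1}$ for almost every $Z$.
\end{prop}

\begin{proof}
Fix $Z$, and let $Q_T$ be the projection onto $G(g_Z,T_A)^\perp$. Then $Q^w_T=Q_{T+w}$ is the projection onto $G(g_Z,T_A+w)^\perp$, and $Q^w\in\CM$. For any projection $P\in\CM$ acting on the summand $L^2(\R^d)$,
\[
\tau(P\wedge Q^w)\le\tau(PQ^wP)=\int_\Omega\langle Q_{T+w}\phi,P_T\phi\rangle\,d\mu(T).
\]
Average over $w\in B_R$ and let $R\to\infty$. By the mean ergodic theorem and the identity $\int Q_T\,d\mu=\tau(Q)1$, the right side tends to $\tau(P)\tau(Q)$. Thus $\inf_w\tau(P\wedge Q^w)\le\tau(P)\tau(Q)$. By induction,
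\[
\inf_{w_1,\dots,w_k}\delta\big(g_Z,\,T_A+\{w_1,\dots,w_k\}\big)\le\delta(g_Z,T_A)^k .
\]
By Lemma \ref{lem:squeeze}, the infimum over all parameters is at most $(1+\mu_0(A))^{-k}$. Now apply Lemma \ref{lem:generic} to $X_j=D_{g_{Z,b_j}}1_A$ on $\HH_d\times(\C^d)^k$, and use \eqref{eq:rankdefect}. The last claim is the case $k=1$, in which the defect does not depend on $w_1$.
\end{proof}

\section{A gap for the defect and Gabor frames with a single Gaussian window}\label{sec:gap}

We now use the fact that a product of entire functions vanishes wherever one factor does. It shows that an arbitrarily small positive defect becomes a definite one after dilation.

\begin{prop}\label{prop:gap}
Let $\Gamma$ be an ergodic random set and $Z\in\HH_d$. If $\delta(g_Z,\Gamma)>0$, then
\[
\delta(g_Z,t\Gamma)\ge(1-t^{-2})^d\qquad\text{for all }t>1.
\]
\end{prop}

\begin{proof}
Replacing $\Gamma$ by a symplectic image, we may assume that the window is $\phi$. Put $\alpha=t^2$ and $\beta=\alpha-1$. By ergodicity, $I_1(\Gamma)\ne0$ almost surely. Let $(u_j)$ be an orthonormal basis of $\CF_1$, and let $(\xi_j)$ be independent standard complex Gaussian variables, independent of $\Gamma$. The series
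\[
F=\sum_j\xi_j\,Q^1_\Gamma u_j
\]
converges locally uniformly almost surely. Given $\Gamma$, it is the Gaussian entire function whose covariance is the reproducing kernel of $I_1(\Gamma)$. Almost surely it vanishes on $\Gamma$ and is not identically zero, and $\E|F(z)|^2\le e^{\pi|z|^2}$. Since $U_a^1I_1(\Gamma)=I_1(\Gamma+a)$ and $\Gamma$ is stationary, $U^1_aF$ has the same law as $F$.

Let $L_F:G\mapsto FG$ be the operator from $\CF_\beta$ to $\CF_\alpha$ with domain $\{G\in\CF_\beta:FG\in\CF_\alpha\}$. It is closed and injective. For each polynomial $G$ we have $\E\|FG\|_\alpha^2<\infty$, so $L_F$ is almost surely densely defined. The partial isometry $V_F$ in its polar decomposition is then an isometry of $\CF_\beta$ into $I_\alpha(\Gamma)$. It depends measurably on $F$, because the graph of $L_F$ consists of the pairs $(G,H)$ satisfying the countably many equations $H(z)=F(z)G(z)$ with $z$ rational.

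By \eqref{eq:product}, $V_{U^1_aF}=U_a^\alpha V_F(U_a^\beta)^*$. Hence
\[
m(z,z')=\E\,|\langle V_Fk_z^\beta,k_{z'}^\alpha\rangle|^2
\]
depends only on $z'-z$. Using \eqref{eq:resolution} in $\CF_\alpha$ and in $\CF_\beta$, we get
\[
1=\E\|V_Fk_0^\beta\|^2=\alpha^d\int m(0,z)\,dz,\qquad
\E\|V_F^*k_0^\alpha\|^2=\beta^d\int m(z,0)\,dz=\Big(\frac\beta\alpha\Big)^d .
\]
Since $V_FV_F^*\le Q^\alpha_\Gamma$, the claim follows from \eqref{eq:dilate}.
\end{proof}

The next result connects the frame property of one fixed set to the defect.

\begin{prop}\label{prop:nonframe}
Let $\vec\Lambda=(\Lambda_1,\dots,\Lambda_k)$ be a tuple of separated sets, let $w_1,\dots,w_k\in\R^{2d}$, and let $Z\in\HH_d$. For $\vec T\in\Omega(\vec\Lambda)$, put $\Gamma(\vec T)=\bigcup_i(T_i+w_i)$. Suppose that $\bigcup_iG(\pi(w_i)g_Z,\Lambda_i)$ is not a frame. Then for every $t>1$ there is an ergodic measure $\nu$ on $\Omega(\vec\Lambda)$ such that $\delta(g_Z,t\Gamma(\vec T))>0$ when $\vec T$ has law $\nu$.
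\end{prop}

\begin{proof}
Again we may assume that the window is $\phi$. Up to phases and at most $k$ repetitions of each vector, the system is $G(\phi,\Gamma(\vec\Lambda))$. By compactness, every weak limit of translates of $\Gamma(\vec\Lambda)$ has the form $\Gamma(\vec T)$. Theorem \ref{thm:GOR} therefore gives $\vec T^0\in\Omega(\vec\Lambda)$ and a nonzero entire function $F$ that vanishes on $\Gamma^0=\Gamma(\vec T^0)$ and satisfies $|F(z)|^2\le e^{\pi|z|^2}$. After translating $\vec T^0$ and applying some $U^1_a$, we have $F(0)\ne0$.

Put $\alpha=t^2$ and $\beta=\alpha-1$. We claim that there is $L>0$ such that, for every $m\ge1$ and every polynomial $G$ of degree at most $m$,
\begin{equation}\label{eq:half}
\alpha^d\int_{|z|\le L\sqrt m}|FG|^2e^{-\pi\alpha|z|^2}\,dz\ge\frac12\|FG\|_\alpha^2 .
\end{equation}
The constants $C_j$ below do not depend on $m$, $G$, or $L$. Let $r=\sqrt m$, and normalize $G$ so that $\max_{|z|\le r}|G(z)|=|G(z_0)|=1$ with $|z_0|\le r$. The function $u=\pi|z|^2-\log|F|^2$ is nonnegative. By subharmonicity of $\log|F|$, its mean over $B_{2r}$ is at most $4\pi m-\log|F(0)|^2$. So its mean over $B(z_0,r)\subset B_{2r}$ is at most $C_1m$. The mean of $\log|G|$ over $B(z_0,r)$ is nonnegative. The integrand in \eqref{eq:half} equals $|G|^2e^{-u-\pi\beta|z|^2}$, so Jensen's inequality on $B(z_0,r)$ yields
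\[
\|FG\|^2_\alpha\ge e^{-C_2m}.
\]
On the other hand, the maximum principle on complex lines gives $|G(z)|\le(|z|/r)^m$ for $|z|\ge r$. If $L$ is large, then $(|z|/r)^{2m}\le e^{\pi\beta|z|^2/2}$ for $|z|\ge Lr$, and so
\[
\alpha^d\int_{|z|>Lr}|FG|^2e^{-\pi\alpha|z|^2}\,dz\le C_3e^{-\pi\beta L^2m/4}.
\]
For $L$ large enough this is at most $\frac12e^{-C_2m}$, which proves \eqref{eq:half}.

The functions $FG$ form a subspace of $I_\alpha(\Gamma^0)$ of dimension $\binom{m+d}d$. Summing \eqref{eq:half} over an orthonormal basis of this subspace gives
\[
\alpha^d\int_{B_{L\sqrt m}}\langle Q^\alpha_{\Gamma^0}k_z^\alpha,k_z^\alpha\rangle\,dz\ge\frac{m^d}{2\,d!}=\frac{|B_{L\sqrt m}|}{2\pi^dL^{2d}} .
\]
The integrand equals $q(\vec T^0-z)$, where $q(\vec T)=\langle Q^\alpha_{\Gamma(\vec T)}k_0^\alpha,k_0^\alpha\rangle$. The number $q(\vec T)$ is the squared distance from $k_0^\alpha$ to the span of $\{k^\alpha_\gamma:\gamma\in\Gamma(\vec T)\}$, so $q$ is upper semicontinuous on $\Omega(\vec\Lambda)$. Take a weak$^*$ limit point, as $m\to\infty$, of the laws of $\vec T^0-z$ with $z$ uniform in $B_{L\sqrt m}$. It is an invariant measure, and $q$ has positive integral against it. The same holds for one of its ergodic components $\nu$. Now apply \eqref{eq:dilate}.
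\end{proof}

\begin{cor}\label{cor:nonframe}
Under the hypotheses of Proposition \ref{prop:nonframe}, for all $1<t_0<t$ there is an ergodic measure on $\Omega(\vec\Lambda)$ for which $\delta(g_Z,t\Gamma(\vec T))\ge(1-t_0^2/t^2)^d$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:nonframe} with $t_0$. Then apply Proposition \ref{prop:gap} to $t_0\Gamma(\vec T)$ with the factor $t/t_0$.
\end{proof}

\begin{thm}\label{thm:single}
Let $\Lambda\subset\R^{2d}$ be a Delone set whose hull has at most countably many ergodic measures. If $D^-(\Lambda)>c_d$, then the set of $Z\in\HH_d$ for which $G(g_Z,\Lambda)$ is not a frame is closed and has measure zero.
\end{thm}

\begin{proof}
By the definition of $c_d$, there are $1<t_0<t$ such that
\[
\frac1{1+t^{-2d}D^-(\Lambda)}<\Big(1-\frac{t_0^2}{t^2}\Big)^d .
\]
Let $\mu$ be an ergodic measure on $\Omega(\Lambda)$. Its image under $T\mapsto tT$ is an ergodic measure on $\Omega(t\Lambda)$ of mean density at least $t^{-2d}D^-(\Lambda)$. By Proposition \ref{prop:upper},
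\[
\delta(g_Z,tT)<(1-t_0^2/t^2)^d
\]
for almost every $Z$. As there are only countably many $\mu$, almost every $Z$ satisfies this for all of them. For such $Z$, Corollary \ref{cor:nonframe} with $k=1$ and $w_1=0$ shows that $G(g_Z,\Lambda)$ is a frame. The frame property is open in $Z$ by \eqref{eq:bessel}.
\end{proof}

\section{Full Gabor frames with few Gaussian windows}\label{sec:full}

Rado's theorem says that one can choose one vector from each of finitely many sets so as to span a space of dimension at least $n$ if and only if, for every subfamily, the rank of its union plus the number of remaining sets is at least $n$. We first verify the analogous condition for the sets $\{\pi(\lambda)g_1,\dots,\pi(\lambda)g_k\}$, and then make the choice in two steps. Throughout, $\Lambda$ is a uniquely ergodic Delone set with invariant measure $\mu$.

\subsection{Rado's condition for Gaussian windows}

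\begin{prop}\label{prop:condition}
Let $k=\lceil6d\log(d+1)\rceil$. For almost every $(Z,w_1,\dots,w_k)$, the windows $g_i=\pi(w_i)g_Z$ satisfy
\begin{equation}\label{eq:rado}
\rho(A,\vec g)\ge\min\{1,\mu_0(A)\}\qquad\text{for all Borel }A\subset\Omega_0 .
\end{equation}
\end{prop}

\begin{proof}
The measure algebra of $\mu_0$ is separable. By \eqref{eq:lip}, it is enough to prove the inequality almost everywhere for each fixed $A$. Put $a=\mu_0(A)$ and $\Gamma=T_A+\{w_1,\dots,w_k\}$.

If $a\le1/2$, then Proposition \ref{prop:upper} and \eqref{eq:rankdefect} give $\rho(A,\vec g)\ge1-(1+a)^{-2}\ge a$, since $k\geq 2$.

If $a>1/2$, put $t^2=1+1/d$. Then $tT_A$ has mean density $at^{-2d}>1/(2e)$. Note that $6\log(1+1/(2e))>1$. Proposition \ref{prop:upper}, applied to $t\Lambda$ and the shifts $tw_i$, gives almost everywhere
\[
\delta(g_Z,t\Gamma)\le\Big(1+\frac1{2e}\Big)^{-k}<(d+1)^{-d}=(1-t^{-2})^d .
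\]
By Proposition \ref{prop:gap}, $\delta(g_Z,\Gamma)=0$. This means that $\rho(A,\vec g)=1$.
\end{proof}

\subsection{A measurable Rado theorem}

At first we allow linear combinations of the windows.

\begin{prop}\label{prop:rado}
Suppose that $\Lambda$ is aperiodic, that $D(\Lambda)\ge1$, and that $\vec g\in\CS(\R^d)^k$ satisfies \eqref{eq:rado}. Then there is a window field $h=\sum_ic_ig_i$ with $\rk D_h=1$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the Banach space of bounded Borel maps $c:\Omega_0\to\C^k$, and write $D(c)=D_h$ for $h=\sum_ic_ig_i$. For Borel $A$, let $r_A=\sup_{c\in\mathcal B}\rk(D(c)1_A)$. The set
\[
\{c\in\mathcal B:\rk(D(c)1_A)>r_A-1/n\}
\]
is nonempty and open. It is dense, by Lemma \ref{lem:generic} applied to the complex lines through one of its points. Both $\rk(D(c)1_A)$ and $r_A$ are $1$-Lipschitz in $A$ for the distance $\mu_0(A\triangle A')$. By separability and Baire's theorem, there is therefore $c\in\mathcal B$ such that $X=D(c)$ satisfies
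\begin{equation}\label{eq:max}
\rk(X1_A)=r_A\qquad\text{for all Borel }A\subset\Omega_0 .
\end{equation}

Let $N_T$ be the projection onto the kernel of $X_T$ in $\ell^2(T)$, and now fix
\[
A=\{T\in\Omega_0:N_Te_0\neq0\}.
\]
By covariance, $T_A=\{\lambda\in T:N_Te_\lambda\ne0\}$. Hence $N\le1_A$, and $P=1_A-N$ is the initial projection of $X1_A$. It follows that
\begin{equation}\label{eq:split}
\rk X=\mu_0(\Omega_0)-\tau(N)=\mu_0(\Omega_0\setminus A)+\rk(X1_A).
\end{equation}

Let $Q_T$ be the projection of $L^2(\R^d)$ onto the orthogonal complement of the range of $X_T1_A$. For $c'\in\mathcal B$ we have, in norm as $\eps\downarrow0$,
\[
(1-Q+\eps^{-1/2}Q)\,D(c+\eps c')1_A\,(P+\eps^{-1/2}N)\longrightarrow X1_A+QD(c')N .
\]
The left side has rank at most $r_A$. The two summands on the right have orthogonal initial spaces and orthogonal ranges, so by \eqref{eq:max} the limit has rank $r_A+\rk(QD(c')N)$. Lower semicontinuity and Lemma \ref{lem:trace} show that $QD(c')N=0$ almost everywhere.

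In particular, for almost every $T$ we have $Q_TD_{g_i,T}1_ON_T=0$ for all $i$ and all $O$ in a countable base of $\Omega_0$. Fix such a $T$ and $\lambda\in T_A$, and let $O$ shrink to the point $T-\lambda$. By aperiodicity, $1_O$ converges strongly on $\ell^2(T)$ to the projection onto $\C e_\lambda$. Since $N_Te_\lambda\ne0$, we obtain $Q_T\pi(\lambda)g_i=0$. Thus the closed range of $X_T1_A$ contains $\bigcup_iG(g_i,T_A)$, and $\rk(X1_A)\ge\rho(A,\vec g)$. By \eqref{eq:split} and \eqref{eq:rado},
\[
\rk X\ge D(\Lambda)-\mu_0(A)+\min\{1,\mu_0(A)\}\ge1 .
\]
The reverse inequality holds because the range of $X$ lies in $L^2(\R^d)$.
\end{proof}

\subsection{From linear combinations to partitions}

\begin{prop}\label{prop:round}
Let $g_1,\dots,g_k\in\CS(\R^d)$ be nonzero, and suppose that $\rk D_h=1$ for some window field $h=\sum_ic_ig_i$. Let $\eta>0$. Then there is a partition $\vec\Lambda=(\Lambda_1,\dots,\Lambda_k)$ of $\Lambda$ such that every invariant probability measure $\nu$ on $\Omega(\vec\Lambda)$ satisfies
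\[
\int\operatorname{dist}\Big(\phi,\ \operatorname{span}\bigcup_iG(g_i,T_i)\Big)^2\,d\nu(\vec T)\le3\eta .
\]
\end{prop}

\begin{proof}
We may assume $\|g_i\|_2=1$. Changing $h$ on a set of $\mu_0$-measure $\eps$ changes $\rk D_h$ by at most $\eps$. By Lusin's theorem and a rescaling, we may therefore assume instead that the $c_i$ are continuous, that $\sum_i|c_i|\le1$, and that $\rk D_h>1-\eta$.

Put $\ell_s(x)=\log(1+sx)/\log s$. Since $\tau(\ell_s(D_h^*D_h))\to\rk D_h$ as $s\to\infty$, we can fix $s>1$ with
\[
\tau(\ell_s(D_h^*D_h))>1-\eta,\qquad \frac{2D(\Lambda)}{\log s}<\eta .
\]
The function $T\mapsto\langle\ell_s(D_{h,T}^*D_{h,T})e_0,e_0\rangle$ is continuous on $\Omega_0$. Indeed, it equals $\langle\psi(D_{h,T}D_{h,T}^*)h(T),h(T)\rangle$ for the continuous function $\psi(x)=\ell_s(x)/x$. By the uniform version of \eqref{eq:ergodic}, if $R$ is large and $B$ is any cube of side $R$, then $P=\Lambda\cap B$ satisfies $\#P\le2D(\Lambda)|B|$ and
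\[
\sum_{\lambda\in P}\langle\ell_s(D_{h,\Lambda}^*D_{h,\Lambda})e_\lambda,e_\lambda\rangle\ge(1-\eta)|B| .
\]
Let $H_P$ be the compression of $D_{h,\Lambda}^*D_{h,\Lambda}$ to $\ell^2(P)$. It is the Gram matrix of the vectors $v_\lambda=\pi(\lambda)h(\Lambda-\lambda)$, $\lambda\in P$. The sum above may be computed in an eigenbasis of $H_P$. As $\ell_s$ is concave, Jensen's inequality then gives $\Tr\ell_s(H_P)\ge(1-\eta)|B|$.

We now round. Consider
\[
\det(1+sH_P)=\sum_{I\subset P}s^{\#I}\Big\|\bigwedge_{\lambda\in I}v_\lambda\Big\|^2 .
\]
As a function of a single vector $v_\lambda$, this is a constant plus a positive semidefinite Hermitian form. Its maximum over the absolutely convex hull of $\pi(\lambda)g_1,\dots,\pi(\lambda)g_k$ is thus attained at one of these $k$ vectors. Replacing the $v_\lambda$ one at a time, we obtain $\chi:P\to\{1,\dots,k\}$ such that the Gram matrix $H'_P$ of $(\pi(\lambda)g_{\chi(\lambda)})_{\lambda\in P}$ satisfies $\Tr\ell_s(H_P')\ge(1-\eta)|B|$.

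By convexity of $u\mapsto\log(1+e^ux)$,
\[
f_s(x)\ge\frac{\log(1+sx)-\log(1+x)}{\log s}\ge\ell_s(x)-\frac x{\log s}.
\]
Let $S_P$ be the frame operator of the rounded family. Since $\Tr H_P'=\#P$, we get from \eqref{eq:moyal} that
\[
\int_{\R^{2d}}\langle f_s(S_P)\pi(z)\phi,\pi(z)\phi\rangle\,dz=\Tr f_s(H'_P)\ge(1-2\eta)|B| .
\]
As $f_s(S_P)\le sS_P$, the part of this integral outside $B$ is at most
\[
s\sum_{\lambda\in P}\sum_{i=1}^k\int_{\R^{2d}\setminus B}|\langle\pi(\lambda)g_i,\pi(z)\phi\rangle|^2\,dz=O(R^{2d-1}).
\]
Here the implied constant does not depend on $B$. Fix $R$ so large that this is at most $\eta|B|$.

Tile $\R^{2d}$ by half-open cubes of side $R$, choose $\chi$ on each tile as above, and put $\Lambda_i=\chi^{-1}(i)$. For $\vec T\in\Omega(\vec\Lambda)$, let $S_{\vec T}$ be the frame operator of $\bigcup_iG(g_i,T_i)$. The function $\Phi(\vec T)=\langle f_s(S_{\vec T})\phi,\phi\rangle$ is continuous, with values in $[0,1]$. Since $f_s$ is operator monotone and $S_{\vec\Lambda}\ge S_P$, the mean of $z\mapsto\Phi(\vec\Lambda-z)$ over each tile is at least $1-3\eta$. Its mean over an arbitrary cube of side $R'\geq R$ is then at least $1-3\eta-O(R/R')$. By continuity, the same holds with any $\vec T\in\Omega(\vec\Lambda)$ in place of $\vec\Lambda$. Hence $\int\Phi\,d\nu\ge1-3\eta$ for every invariant $\nu$. The squared distance in the statement is at most $1-\Phi(\vec T)$.
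\end{proof}

\begin{thm}\label{thm:full}
Let $\Lambda\subset\R^{2d}$ be an aperiodic uniquely ergodic Delone set, and let $k=\lceil6d\log(d+1)\rceil$. If $D(\Lambda)>1$, then for almost every $(Z,w_1,\dots,w_k)$ there is a partition $\Lambda=\bigsqcup_{i=1}^k\Lambda_i$ such that $\bigcup_iG(\pi(w_i)g_Z,\Lambda_i)$ is a frame. If $D(\Lambda)\le1$, then no system of this form is a frame.
\end{thm}

\begin{proof}
Suppose $D(\Lambda)>1$, and choose $t>1$ so that $t^2\Lambda$ has density one. By Proposition \ref{prop:condition}, for almost every $(Z,w_1,\dots,w_k)$ the windows $\pi(t^2w_i)g_Z$ satisfy \eqref{eq:rado} for the set $t^2\Lambda$. Apply Propositions \ref{prop:rado} and \ref{prop:round} to this set and these windows, with $3\eta<(1-t^{-2})^d$. Write the resulting partition as $t^2\Lambda=\bigsqcup_it^2\Lambda_i$. In the notation of Proposition \ref{prop:nonframe}, every ergodic measure on $\Omega(\vec\Lambda)$ then satisfies
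\[
\delta(g_Z,t^2\Gamma(\vec T))\le3\eta<(1-t^{-2})^d .
\]
By Corollary \ref{cor:nonframe}, applied to the factors $1<t<t^2$, the system $\bigcup_iG(\pi(w_i)g_Z,\Lambda_i)$ is a frame.

Conversely, if such a system is a frame, then so is $G(g_Z,\Gamma(\vec\Lambda))$. By \cite[Corollary 1.2]{GOR}, $1<D^-(\Gamma(\vec\Lambda))\le D(\Lambda)$. This direction is also a case of the Balian--Low theorem in \cite{LMZ}.
\end{proof}

\section{Lower bounds for the density and for the number of windows}\label{sec:lower}

We start from the $2\Z^{2d}$-periodic sets
\[
\Theta=\{(\tfrac m2,\tfrac n2):m,n\in\Z^d,\ m\cdot n\text{ odd}\},\qquad
\Xi=\{(\tfrac m2,n):m,n\in\Z^d,\ m\cdot n\text{ odd}\}.
\]
Exactly $2^{d-1}(2^d-1)$ of the $4^d$ classes of $(m,n)$ modulo $2$ have $m\cdot n$ odd. Hence $D(\Theta)=\frac12(4^d-2^d)$ and $D(\Xi)=\frac12(2^d-1)$.

For Gaussians, part (i) below is the classical vanishing of theta constants with odd characteristics. See \cite{UZ} for related parity obstructions. Part (ii) is related to the failure of full spark for finite Gabor systems over $\Z_2\times\Z_2$ \cite{KPR,Mal}.

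\begin{prop}\label{prop:periodic}
\begin{enumerate}[label=(\roman*)]
\item If $g\in M^1(\R^d)$ is even, then $G(g,\Theta)$ is not a frame.
\item For every $g\in L^2(\R^d)$, the system $G(g,\Xi)$ is incomplete.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The Dirac comb $\sum_{j\in\Z^d}\delta_j$ belongs to $M^\infty(\R^d)$. Its pairing with $\pi(\frac m2,\frac n2)g$ is
\[
\sum_{j\in\Z^d}(-1)^{j\cdot n}g(j-\tfrac m2).
\]
The substitution $j\mapsto m-j$ multiplies this sum by $(-1)^{m\cdot n}$. So the pairing vanishes on $\Theta$, and Theorem \ref{thm:GOR} applies.

(ii) We may assume $g\ne0$. Let $\mathcal Zg(x,\xi)=\sum_{j\in\Z^d}g(x-j)e^{2\pi ij\cdot\xi}$ be the Zak transform, and put
\[
v_g(x,\xi;j)=e^{-\pi ij\cdot\xi}\,\mathcal Zg(x+\tfrac j2,\xi),\qquad j\in\Z^d .
\]
By quasi-periodicity this depends only on $j$ modulo $2$. The map $g\mapsto v_g$ is a unitary from $L^2(\R^d)$ onto $L^2\big([0,\frac12)^d\times[0,1)^d\times(\Z/2\Z)^d\big)$, and
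\[
v_{\pi(m/2,n)g}(x,\xi;j)=e^{2\pi in\cdot x-\pi im\cdot\xi}(-1)^{n\cdot j}\,v_g(x,\xi;j-m).
\]
Let $f\ne0$ be the function with $v_f=\overline{v_g}$. Then $\langle\pi(\frac m2,n)g,f\rangle$ is the integral over $(x,\xi)$ of a unimodular factor times
\[
\sum_{j\in(\Z/2\Z)^d}(-1)^{n\cdot j}\,v_g(x,\xi;j-m)\,v_g(x,\xi;j).
\]
The substitution $j\mapsto j+m$ multiplies this sum by $(-1)^{m\cdot n}$. Hence $f$ is orthogonal to $G(g,\Xi)$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $d\ge2$ and $\eps>0$. The sets $\Theta$, $\Xi$, and $\Z^{2d-1}\times\frac12\Z$ contain FLC, repetitive, aperiodic, uniquely ergodic Delone sets with properties (i), (ii), and (iii) of Theorem \ref{thm:C}, respectively.
\end{thm}

\begin{proof}
By \cite[Theorem 1.2]{DLT}, a lattice containing $\Z^{2d}$ with index $N$ carries a frame with $k$ windows in $M^1(\R^d)$ only if $kN>d$. By \eqref{eq:bessel}, a full Gabor frame with $k$ such windows on a subset of $\Z^{2d-1}\times\frac12\Z$ extends to a $k$-window frame on the whole lattice. So it has $k>d/2$. The obstructions of Proposition \ref{prop:periodic} pass to subsets in the same way.

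It remains to find suitable subsets of almost full density. Let $\Sigma$ be one of the three sets, and let $p\in\Sigma$. For a small irrational $\theta>0$, consider the Sturmian set $Y=\{j\in\Z:j\theta\bmod1\in[0,\theta)\}$, and put
\[
\Lambda=\Sigma\setminus(p+2Y^{2d}).
\]
This is a Delone set of density $D(\Sigma)-(\theta/2)^{2d}$. It is FLC because it lies in $\frac12\Z^{2d}$. The Sturmian subshift is minimal, uniquely ergodic, and free, and so is the product action of $\Z^{2d}$ on $2d$ copies of it. The hull of $\Lambda$ is a factor of the suspension of that action. Hence $\Lambda$ is repetitive and uniquely ergodic.

Finally, each member of the hull is a translate of $\Sigma\setminus(p+2Y')$, where $Y'$ is a product of Sturmian sets. A period $v$ of such a set lies in $\frac12\Z^{2d}$. Then $4v$ is also a period of $\Sigma$, so $2v$ is a period of $Y'$. Thus $v=0$, and $\Lambda$ is aperiodic.
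\end{proof}

\begin{rmk}\label{rmk:hyp}
For $d\ge2$, Theorem \ref{thm:A} fails for general Delone sets, whatever the constant. Start with the lattice $\Delta=(2\Z)^2\times(\eps\Z)^{2d-2}$. On a sequence of balls whose radii and mutual distances tend to infinity, replace it by rotated copies, and delete points near the boundary spheres to keep the set separated. Let the rotations run infinitely often through a countable dense set. The resulting Delone set $\Lambda$ has $D^-(\Lambda)=D(\Delta)$, and its hull contains every rotated copy of $\Delta$.

Given $Z$, let $M$ be as in Section \ref{sec:fock}. Choose a rotated copy $\Delta'$ whose last $2d-2$ axes span $V=M^{-1}\{z_1=0\}$. The map $M$ preserves volume, and by Wirtinger's inequality it does not increase volume on $V$. So the first coordinates of $M\Delta'$ form a lattice in $\C$ of covolume at least $4$, and a nonzero Fock function of $z_1$ vanishes on $M\Delta'$. By Theorem \ref{thm:GOR}, $G(g_Z,\Lambda)$ is not a frame.
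\end{rmk}

\begin{thebibliography}{99}

\bibitem{BG} M. Baake and U. Grimm, \textit{Aperiodic Order, Vol. 1}, Cambridge University Press, 2013.

\bibitem{Bek} B. Bekka, \textit{Square integrable representations, von Neumann algebras and an application to Gabor analysis}, J. Fourier Anal. Appl. 10 (2004).

\bibitem{BM} Y. Belov and M. Mironov, \textit{Density characterizes Gabor frames only for Gaussian windows}, arXiv:2612.33278.

\bibitem{Bro} L. G. Brown, \textit{Lidskii's theorem in the type II case}, in: Geometric Methods in Operator Algebras (Kyoto, 1983), Longman, 1986.

\bibitem{CP} A. Caragea and G. Pfander, \textit{Schwartz-class Gabor windows and the Balian--Low classification}, arXiv:2609.06255.

\bibitem{DLT} J. de Dios Pont, L. Liehr, and M. A. Taylor, \textit{On the existence problem of regular Gabor frames}, arXiv:2606.26052.

\bibitem{ER} U. Enstad and S. Raum, \textit{A dynamical approach to non-uniform density theorems for coherent systems}, arXiv:2207.05125.

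\bibitem{ETV} U. Enstad, H. Thiel, and E. Vilalta, \textit{Criteria for the existence of Schwartz Gabor frames over rational lattices}, Int. Math. Res. Not. (2025).

\bibitem{Fol} G. B. Folland, \textit{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{Gro} K. Gr\"ochenig, \textit{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{GL} K. Gr\"ochenig and Y. Lyubarskii, \textit{Sampling of entire functions of several complex variables on a lattice and multivariate Gabor frames}, arXiv:1905.09927.

\bibitem{GOR} K. Gr\"ochenig, J. Ortega-Cerd\`a, and J. L. Romero, \textit{Deformation of Gabor systems}, Adv. Math. 277 (2015).

\bibitem{JL} M. S. Jakobsen and F. Luef, \textit{Duality of Gabor frames and Heisenberg modules}, J. Noncommut. Geom. 14 (2020).

\bibitem{JP} Z. Jiang and G. Pareschi, \textit{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

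\bibitem{KPR} F. Krahmer, G. E. Pfander, and P. Rashkov, \textit{Uncertainty in time-frequency representations on finite Abelian groups and applications}, Appl. Comput. Harmon. Anal. 25 (2008).

\bibitem{Kre} M. Kreisel, \textit{Gabor frames for quasicrystals, $K$-theory, and twisted gap labeling}, J. Funct. Anal. 270 (2016).

\bibitem{LP} J. C. Lagarias and P. A. B. Pleasants, \textit{Repetitive Delone sets and quasicrystals}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem{LMS} J.-Y. Lee, R. V. Moody, and B. Solomyak, \textit{Pure point dynamical and diffraction spectra}, Ann. Henri Poincar\'e 3 (2002).

\bibitem{LPV} D. Lenz, N. Peyerimhoff, and I. Veseli\'c, \textit{Groupoids, von Neumann algebras and the integrated density of states}, Math. Phys. Anal. Geom. 10 (2007).

\bibitem{LMZ} R. Liu, X. Ma, and Y. Zheng, \textit{Full Gabor frames, its existence problem, and a non-uniform Balian-Low type theorem}, arXiv:2606.19800.

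\bibitem{Lov} L. Lov\'asz, \textit{Singular spaces of matrices and their application in combinatorics}, Bol. Soc. Brasil. Mat. 20 (1989).

\bibitem{LW} F. Luef and X. Wang, \textit{Gaussian Gabor frames, Seshadri constants and generalized Buser--Sarnak invariants}, Geom. Funct. Anal. 33 (2023).

\bibitem{Lyu} Y. Lyubarskii, \textit{Frames in the Bargmann space of entire functions}, in: Entire and Subharmonic Functions, Amer. Math. Soc., 1992.

\bibitem{Mal} R.-D. Malikiosis, \textit{Spark deficient Gabor frames}, arXiv:1602.09012.

\bibitem{Rad} R. Rado, \textit{A theorem on independence relations}, Quart. J. Math. 13 (1942).

\bibitem{RUZ} J. L. Romero, A. Ulanovskii, and I. Zlotnikov, \textit{Sampling in the shift-invariant space generated by the bivariate Gaussian function}, J. Funct. Anal. 287 (2024).

\bibitem{Seip} K. Seip, \textit{Density theorems for sampling and interpolation in the Bargmann-Fock space I}, J. Reine Angew. Math. 429 (1992).

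\bibitem{SW} K. Seip and R. Wallst\'en, \textit{Density theorems for sampling and interpolation in the Bargmann-Fock space II}, J. Reine Angew. Math. 429 (1992).

\bibitem{UZ} A. Ulanovskii and I. Zlotnikov, \textit{Periodic non-uniqueness sets for shift-invariant spaces and parity-based obstructions to the frame property for Gabor systems}, arXiv:2606.31450.

\bibitem{Vee} W. A. Veech, \textit{Siegel measures}, Ann. of Math. 148 (1998).

\end{thebibliography}

\end{document}
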